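\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand{\e}{\varepsilon}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\KK}{\mathbb K}
\newcommand{\cU}{\mathcal U}
\newcommand{\cM}{\mathcal M}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cstar}{$\mathrm{C}^*$}
\newcommand{\Fraisse}{Fra\"iss\'e}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\HS}{HS}

\newtheorem{theoremi}{Theorem}
\renewcommand{\thetheoremi}{\Alph{theoremi}}
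\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\numberwithin{equation}{section}

\title{First-order rigidity of nuclear \cstar-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Razak--Jacelon algebra $\cW$ is the only separable nuclear model of its first-order theory. Among separable nuclear \cstar-algebras satisfying the UCT, the same holds for $\cZ_0$, for every known strongly self-absorbing algebra, for every UHF algebra, and for every unital UCT Kirchberg algebra with finitely generated $K$-theory. We also show that all nuclear models of the theory of a unital, separable, simple, nuclear, $\cZ$-stable algebra are simple.
\end{abstract}

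\maketitle

\section{Introduction}

Continuous logic attaches a first-order theory to every \cstar-algebra. Two algebras have the same theory, and are called elementarily equivalent, precisely when they have isomorphic ultrapowers. The theory detects many properties that matter for classification, such as real rank zero, stable rank one and $\cZ$-stability (see \cite{FHL}). Because of the compactness theorem, it detects neither nuclearity nor, in the stably finite case, simplicity. For example, the theory of the CAR algebra has separable models with neither property. A basic problem is therefore to determine what the theory remembers once attention is restricted to nuclear algebras.

Distinct UHF algebras have distinct theories \cite{CCF}. Absorption of a strongly self-absorbing algebra is axiomatisable \cite{FHRT,FS}, and together with Kirchberg's theorems this makes $\cO_2$ the only separable nuclear model of its theory. In the other direction, there are elementarily equivalent AF algebras which are not isomorphic \cite{CCF}, and sufficiently strong infinitary equivalence of invariants implies elementary equivalence of algebras \cite{DVVV,PST}. What has been missing is a way of excluding nonstandard behaviour from a nuclear model. The groups $\ZZ$ and $\ZZ\oplus\QQ$ are elementarily equivalent, so the first-order theory of $K_0$ does not separate $\cO_\infty$ from other Kirchberg algebras. To our knowledge, it was also open whether a nonsimple AF algebra can have the theory of the CAR algebra.

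Several of the central examples are \Fraisse{} limits. This was shown for the Jiang--Su algebra $\cZ$ and the UHF algebras $M_{\bar p}$ of infinite type in \cite{EFH}. Jacelon and Vignati \cite{JV} showed it for the stably projectionless algebras $\cW$, $\cZ_0$ and $\cZ_0\otimes M_{\bar p}$, and presented their work as a first step in the model theory of these objects. A \Fraisse{} limit is characterised by universality and homogeneity. These conditions quantify over building blocks of all sizes, and are not first-order. We show that the first-order theory is nevertheless enough.

\begin{theoremi}\label{thmi:main}
Let $A$ and $B$ be elementarily equivalent separable nuclear \cstar-algebras.
\begin{enumerate}[(1)]
\item If $A=\cW$, then $B\cong\cW$.
\item Suppose that $B$ satisfies the UCT and that $A$ is
\begin{enumerate}[(a)]
\item $\cZ_0$, or $\cZ_0\otimes M_{\bar p}$ with $\bar p$ of infinite type;
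\item $\cZ$, or a UHF algebra; or
\item a unital UCT Kirchberg algebra each of whose $K$-groups is a finitely generated module over a subring of $\QQ$.
\end{enumerate}
Then $B\cong A$.
\end{enumerate}
\end{theoremi}

The list contains all known strongly self-absorbing algebras and all simple Cuntz--Krieger algebras. We do not assume that $B$ is simple. That is part of the conclusion, and it holds much more generally.

\begin{theoremi}\label{thmi:simple}
Let $A$ be separable, simple, nuclear and $\cZ$-stable, and either unital or monotracial. Then every nuclear \cstar-algebra elementarily equivalent to $A$ is simple.
\end{theoremi}

Theorem~\ref{thmi:main} shows that the theory of a classifiable algebra can be strictly finer than the theory of its invariant. It also implies that ultrapowers of UCT Kirchberg algebras are not classified by their $K$-theory (Corollary~\ref{cor:ultra}). It cannot extend to all classifiable algebras, since elementary equivalence is a smooth equivalence relation and isomorphism of simple AF algebras is not. We do not know whether the UCT can be removed from part (2).

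The difficulty is that a formula involves a bounded number of elements, while the facts we need to transfer have witnesses of unbounded length. Examples are that an element is full, or that one $K$-theory class is a multiple of another. We store such a witness in a \emph{tower}. Its $j$th step is tensored with an $8^j$-dimensional irreducible representation of a fixed group with property (T), and the results are added up. In an elementarily equivalent algebra the tower survives only approximately. A Kazhdan projection still recovers its levels, with an error independent of the level. Nuclearity then forces the recovered tower to terminate in both directions: upwards by exactness, and downwards by amenability of traces.

Separating finite-dimensional representations by Kazhdan projections goes back to Wassermann \cite{Was}, and Manuilov and Thomsen \cite{MT} used such projections to obstruct inverses of extensions. Farah \cite{Far}, and Farah and Szab\'o \cite{FS}, used property (T) to extract information on an algebra from its stable corona. Proposition~\ref{prop:decode} belongs to this line of work. The additional ingredients here are a self-similar family of representations, which links consecutive levels, and a comparison of Schatten norms.

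The paper is organised as follows. In \S\ref{S.prelim} we collect preliminaries and construct the Kazhdan group. Towers are introduced in \S\ref{S.towers}. In \S\ref{S.simple} we prove Theorem~\ref{thmi:simple} and treat $\cW$. In \S\ref{S.main} we recover $K$-theory from the ultrapower and finish the proof of Theorem~\ref{thmi:main}.

\section{Preliminaries}\label{S.prelim}

\subsection{Ultrapowers}
We write $\NN=\{0,1,\dots\}$, $\KK$ for the compact operators, $\cQ$ for the universal UHF algebra, and $\otimes$ for the minimal tensor product. Throughout, $\cU$ is a countably incomplete ultrafilter on a set whose elements are denoted by $i$. `For most $i$' means for all $i$ in some member of $\cU$. The norm ultrapower of $D$ is $D_\cU$. The ultrapower of an abelian group $G$ is the $\ZZ^\cU$-module $G^\cU$. By countable incompleteness, to meet countably many conditions exactly in an ultraproduct it suffices to meet any finite number of them approximately in each coordinate. We use this without comment.

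By the Keisler--Shelah theorem \cite{BBHU}, $A$ and $B$ are elementarily equivalent, written $A\equiv B$, if and only if $A_\cU\cong B_\cU$ for some such $\cU$. In that case we fix an identification
\[
\cM=A_\cU=B_\cU .
\]
An element of $\cM$ then has both \emph{$A$-coordinates} and \emph{$B$-coordinates}. Elementary equivalence preserves unitality, stable rank one, and being simple and purely infinite \cite{FHL}. Among separable algebras it preserves $\cZ$-stability \cite{FS}.

For $d\in\{0,1\}$ there is a natural map $K_d(\prod_\cU D_i)\to\prod_\cU K_d(D_i)$. In particular, $K_d(D)\to K_d(D_\cU)$ is injective.

Let $\varphi,\psi\colon C\to D$ be $^*$-homomorphisms with $C$ separable. We write $\varphi\sim\psi$ if there are contractions $v_m\in D$ such that
\[
v_m^*\varphi(c)v_m\to\psi(c)\quad\text{and}\quad v_m\psi(c)v_m^*\to\varphi(c),\qquad c\in C.
\]
This is approximate Murray--von Neumann equivalence \cite{Gabe}. It respects compositions and direct sums, and equivalent maps agree on $K$-theory. Direct sums are formed in matrix amplifications, and $k\cdot\varphi$ is the sum of $k$ copies of $\varphi$.

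\subsection{The algebras, their traces, and their $K$-theory}
An algebra is \emph{monotracial} if it has a unique tracial state and no unbounded densely defined lower semicontinuous traces. We call $A$ \emph{regular} if it satisfies the hypotheses of Theorem~\ref{thmi:simple}. A regular algebra is either a unital Kirchberg algebra, or it has stable rank one and strict comparison with respect to its nonempty compact set $T(A)$ of tracial states \cite{Ror04,FLL}. Traces are extended to matrices without normalisation, and $d_\tau$ is the associated dimension function. For a hereditary subalgebra $D$ we put $d_\tau(D)=\norm{\tau|_D}$.

We single out three types of regular algebras:
\begin{itemize}
\item[(P)] unital Kirchberg algebras satisfying the UCT;
\item[(F)] infinite-dimensional simple unital monotracial AF algebras;
\item[(S)] algebras $E\otimes\cZ_0$, where $E$ is a matrix algebra or is of type (F).
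\end{itemize}
When discussing $K_d$, we take $d\in\{0,1\}$ in type (P), and $d=0$ in types (F) and (S). We use the following classification theorems.

\begin{theorem}[\cite{RorBook,CGSTW,EGLN,GL,CE}]\label{thm:class}
Among separable, simple, nuclear, $\cZ$-stable algebras satisfying the UCT:
\begin{enumerate}[(1)]
\item the unital ones are classified by $K_0$, the class of the unit, $K_1$, the traces, and their pairing with $K_0$;
\item the monotracial ones whose trace vanishes on $K_0$ are classified by $K_0$ and $K_1$.
\end{enumerate}
In particular, a monotracial regular algebra $B$ with $KK(B,B)=0$ is isomorphic to $\cW$.
\end{theorem}

\begin{theorem}[{Robert \cite[Theorem 1.0.1 and \S6.2]{Rob}}]\label{thm:robert}
Let each of $D$ and $D'$ be $\cW$ or of type (S). Let $D''\subseteq D'$ be hereditary, let $0<t\le d_\tau(D'')$, and let $f\colon K_0(D)\to K_0(D')$ be a homomorphism. Then there is $\varphi\colon D\to D''$ with $K_0(\varphi)=f$ and $\tau\circ\varphi=t\tau$. It is unique up to approximate unitary equivalence in the unitisation of $D''$. In particular $D\cong M_k(D)$ for every $k\geq1$.
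\end{theorem}

\begin{lemma}\label{lem:trace}
Let $A$ be regular and monotracial, let $\tau$ be the limit trace on $\cM=A_\cU$, and let $B\equiv A$. Then $\tau|_B$ is the unique tracial state of $B$. If it is faithful, then $B$ is simple and monotracial.
\end{lemma}

\begin{proof}
If $a,b\in M_k(\cM)_+$ and $d_\tau(a)<d_\tau(b)$, then $a\precsim b$. Indeed, given $\e>0$ there is $\delta>0$ such that, in $A$-coordinates, $(a_i-\e)_+\precsim(b_i-\delta)_+$ for most $i$. This gives uniformly bounded witnesses. Comparing multiples of $a$ and $b$, we see that every bounded trace on $\cM$ is proportional to $\tau$.

Choose a positive contraction $e\in\cM$ with $d_\tau((e-\frac12)_+)>\frac12$. Every positive contraction in $\cM$ is a limit of elements $x_1^*ex_1+x_2^*ex_2$ with $\norm{x_l}\le2$. By \L o\'s's theorem, some $B$-coordinate $e'\in B_+$ of $e$ has the same property up to an error of $\frac14$, first in $B$ and hence in $\cM$. Thus $\tau(e')>0$, and $B$ has a tracial state. Any tracial state on $B$ induces one on $B_\cU$, which must be $\tau$.

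Suppose that $\tau|_B$ is faithful and that $b\in B_+$ is nonzero. If $k\,d_\tau(b)>1$, then every $c\in B_+$ is Cuntz below $k$ copies of $b$ in $\cM$, and so also in $B$. Hence $B$ is simple and its densely defined traces are bounded.
\end{proof}

\begin{lemma}\label{lem:K}
Let $A$ be of type (P), (F) or (S). There are nonzero hereditary subalgebras $A=A_0\supseteq A_1\supseteq\cdots$, with $d_\tau(A_j)\le2\cdot32^{-j}$ for $\tau\in T(A)$, such that for all $n_i\in\NN$ the natural map
\[
K_d\Big(\prod\nolimits_\cU\bigoplus_{j\le n_i}A_j\Big)\longrightarrow\prod\nolimits_\cU\bigoplus_{j\le n_i}K_d(A)
\]
is injective. It is surjective in types (P) and (S). In type (F) its range contains every family $(g_{i,j})$ with $\sup_{i,j}32^j|\tau(g_{i,j})|<\infty$.
\end{lemma}

\begin{proof}
In type (P) take $A_j=A$. Every class is represented by a projection or a unitary in $A$. Projections with the same class become equivalent after adding the unit. A unitary with trivial class is joined to $1$ by a path of length at most $2\pi$ \cite{Phi}.

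In the other types choose $A_j$ with $32^{-j}\le d_\tau(A_j)\le2\cdot32^{-j}$, taking corners in type (F). Injectivity follows from cancellation of projections over algebras of stable rank one. In type (F), a class $g$ with $|\tau(g)|<r32^{-j}$ is a difference of classes of projections in $M_{2r}(A_j)$. In type (S), Theorem~\ref{thm:robert} realises $(g_{i,j})_j$ as the image of a fixed generator of $K_0(\cZ_0)$ under a map $\cZ_0\to\bigoplus_{j\le n_i}A_j$.
\end{proof}

Taking $n_i=0$, we identify $K_d(A_\cU)$ with $K_d(A)^\cU$ in types (P) and (S). In type (F) we identify it with the subgroup of classes of bounded trace.

\subsection{A self-similar Kazhdan group}
Let $S=\FF_2[t]$. For $j\in\NN$ let $V_j=\FF_2^j$, with its standard bilinear form and basis $e_1,\dots,e_j$ (and $e_1=0$ if $j=0$). Let $J_j$ be the symmetric operator $e_a\mapsto e_{a-1}+e_{a+1}$, where $e_0=e_{j+1}=0$. Put
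\[
H_j=\ell^2(V_j^3)=(\mathbb C^8)^{\otimes j},\qquad H=\bigoplus_{j\in\NN}H_j,
\]
and let $P_j$ be the projection onto $H_j$. We call the tensor factors of $H_j$ \emph{sites}. For $\alpha\in\FF_2^3$ let $s_\alpha\xi=\delta_\alpha\otimes\xi$. These are eight isometries on $H$ with $\sum_\alpha s_\alpha s_\alpha^*=1-P_0$.

For $v\in S^3$ and $g\in\SL_3(S)$ define unitaries on $H$ by their action on each $H_j$:
\[
X(v)\delta_y=\delta_{y+v(J_j)e_1},\qquad Z(v)\delta_y=(-1)^{\langle v(J_j)e_1,y\rangle}\delta_y,\qquad U(g)\delta_y=\delta_{g(J_j)y}.
\]
Here $v(J_j)e_1\in V_j^3$ is computed entrywise. Let $\Gamma$ be the group generated by these unitaries. Let $\cP$ be the \cstar-algebra generated by $\Gamma$ on $H$, let $\cE$ be generated by $\cP$ and the $s_\alpha$, and let $\cI$ be the $c_0$-sum $\bigoplus_jB(H_j)$. The use of elementary matrices and bounded generation in the next lemma follows Shalom \cite{Sha} and Kassabov \cite{Kas}.

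\begin{lemma}\label{lem:group}
The group $\Gamma$ has property (T), and
\begin{equation}\label{eq:self}
\cP=\mathbb CP_0\oplus\sum_{\alpha,\beta}s_\alpha\cP s_\beta^*.
\end{equation}
Moreover, $\cI\subseteq\cP$, and $\cP/\cI$ has no nonzero finite-dimensional representation.
\end{lemma}

\begin{proof}
Since $J_j$ is symmetric, conjugation by $U(g)$ sends $X(v)$ to $X(gv)$ and $Z(v)$ to $Z((g^{T})^{-1}v)$. So the subgroups $\langle X,U\rangle$ and $\langle Z,U\rangle$ are quotients of $S^3\rtimes\SL_3(S)$. This group has property (T), being a lattice in $k^3\rtimes\SL_3(k)$ for the local field $k=\FF_2((t^{-1}))$ \cite[\S1.4 and \S1.7]{BHV}.

The commutator of $X(v)$ and $Z(v')$ is $c(v\cdot v')$, where $c(r)$ acts on $H_j$ as the scalar $(-1)^{\langle r(J_j)e_1,e_1\rangle}$. Hence every element of $\Gamma$ has the form $X(v)Z(v')c(r)U(g)$, which is a product of at most seven elements of the two subgroups. A sufficiently almost invariant unit vector is close to a fixed vector of each subgroup. It is therefore moved by at most $1$ by every element of $\Gamma$, and so there is a nonzero fixed vector. Thus $\Gamma$ has property (T).

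Let $\cP'$ be the right-hand side of \eqref{eq:self}, and put $\theta(x)=\sum_\alpha s_\alpha xs_\alpha^*$. The group $\Gamma$ is generated by $X(\alpha)$ and $Z(\alpha)$, for $\alpha\in\FF_2^3$, together with $U(E_{ab}(r))$, for the elementary matrices with $r\in\{1,t\}$. The operators $X(\alpha),Z(\alpha)$ are the Pauli operators at the first site. The operators $X(t\alpha),Z(t\alpha)$ are the Pauli operators at the second site. Both families act trivially where the site is absent, so $c(1)$ and $c(t^2)$ determine $P_0$ and $P_1$. Together these operators generate
\[
\mathcal F=\mathbb CP_0\oplus B(H_1)\oplus(M_{64}\otimes1),
\]
where $M_{64}$ acts on the first two sites of $\bigoplus_{j\ge2}H_j$. We have $\theta(X(\alpha))=X(t\alpha)(1-P_0)$, and likewise for $Z$. So $\mathcal F\subseteq\cP\cap\cP'$.

For $r\in\{1,t\}$, the matrix $r(J_{j+1})-0\oplus r(J_j)$ is supported on the first two coordinates, and it is independent of $j$ for $j\ge1$. Since $E_{ab}(\cdot)$ is additive,
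\[
U(E_{ab}(r))=P_0+\theta\big(U(E_{ab}(r))\big)u
\]
for a unitary $u\in\mathcal F$. Thus each of $\cP$ and $\cP'$ contains the generators of the other.

Iterating \eqref{eq:self}, starting from $P_0$, gives $B(H_j)\subseteq\cP$. It also gives $\cP/\cI\cong M_8(\cP/\cI)$, which excludes finite-dimensional representations.
\end{proof}

Let $\bar\cE$ be the conjugate algebra of $\cE$. We regard representations of $\cE\otimes_{\max}\bar\cE$ as Hilbert bimodules, with $(x\otimes\bar y)\xi=x\xi y^*$. Fix a finitely supported symmetric probability measure $\mu$ on $\Gamma$ whose support generates $\Gamma$ and contains the identity. In $\cE\otimes_{\max}\bar\cE$ put
\[
m=\sum_g\mu(g)\,g\otimes\bar g,\qquad q=\lim_nm^n,\qquad w=8^{-1/2}\sum_\alpha s_\alpha\otimes\bar s_\alpha .
\]
By property (T) the limit exists in norm. In every bimodule, $q$ is the projection onto the vectors commuting with $\cP$. Clearly $w$ is an isometry.

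\begin{lemma}\label{lem:q}
We have $wq=qw$ and $wqw^*=q-P_0\otimes\bar P_0$. Also $q(1\otimes\bar P_j)=q(P_j\otimes1)$ for all $j$, and for $j=0$ this element is $P_0\otimes\bar P_0$. The image of $q$ in the minimal tensor product $(\cP/\cI)\otimes(\bar\cP/\bar\cI)$ is zero.
\end{lemma}

\begin{proof}
The statements about $P_j$ hold because $P_j\in\cP$ and $\Gamma$ acts trivially on $H_0$. Let $\xi$ commute with $\cP$. For $y\in\cP$,
\[
(s_\alpha ys_\beta^*)(w\xi)=8^{-1/2}s_\alpha y\xi s_\beta^*=(w\xi)(s_\alpha ys_\beta^*),
\]
and $P_0$ annihilates $w\xi$ on both sides. So $w\xi$ commutes with $\cP$, by \eqref{eq:self}. Since $ys_\alpha^*=s_\alpha^*\theta(y)$ and $\theta(y)\in\cP$, so does $w^*\xi$. Since $s_\alpha s_\beta^*\in\cP$,
\[
ww^*\xi=\tfrac18\sum_{\alpha,\beta}s_\alpha s_\beta^*\,\xi\,s_\beta s_\alpha^*=\xi(1-P_0).
\]
This proves the first two identities.

Finally, represent $\cP/\cI$ faithfully and unitally on $L$. The minimal tensor product acts faithfully on the Hilbert--Schmidt operators $\HS(L)$. A nonzero vector in the range of $q$ would be a compact operator commuting with $\cP/\cI$, and would give a finite-dimensional representation.
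\end{proof}

\section{Towers}\label{S.towers}

\begin{defin}
A \emph{tower} in a regular algebra $A$ is a finite sequence $A_0\supseteq\dots\supseteq A_n$ of hereditary subalgebras such that $\sum_{j=1}^n8^jd_\tau(A_j)<1$ for every $\tau\in T(A)$.
\end{defin}

Given a tower, let $\sigma$ be the endomorphism $(a_0,\dots,a_n)\mapsto(a_1,\dots,a_n,0)$ of $\bigoplus_jA_j$. For $a\in\bigoplus_jA_j$ put
\[
\hat a=\sum_ja_j\otimes P_j\in A\otimes\KK(H).
\]
Regarding elements of $\cE$ as multipliers of $A\otimes\KK(H)$, we have
\begin{equation}\label{eq:comm}
\hat ax=x\hat a\quad(x\in\cP),\qquad\hat as_\alpha=s_\alpha\widehat{\sigma a}.
\end{equation}
The elements $\hat a$ generate a hereditary subalgebra $\hat A$, namely the compact operators on the Hilbert module $\bigoplus_j\overline{A_jA}\otimes H_j$. The sum of the terms with $j\ge1$ embeds in the module $A$. In the purely infinite case this is clear. Otherwise it follows from strict comparison and stable rank one \cite{CEI}. So we may fix a $^*$-homomorphism
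\[
\lambda\colon\hat A\to M_2(A)\quad\text{with}\quad\lambda(\hat aP_0)=a_0\otimes e_{11}.
\]

Now fix a tower $(A_{i,j})_{j\le n_i}$ for each index $i$, and put
\[
N=\prod\nolimits_\cU\bigoplus_{j\le n_i}A_{i,j}.
\]
The maps $\sigma$, $a\mapsto\hat a$ and $\lambda$ pass to the ultraproducts. Let $N_0\subseteq N$ be a separable $\sigma$-invariant \cstar-subalgebra. In the ultrapower of the multiplier algebra of $A\otimes\KK(H)$, let $\cC^+$ be generated by $\hat N_0$ and the constant copy of $\cE$. Let $\cC$ be the hereditary subalgebra of $\cC^+$ generated by $\hat N_0$. Then $\cC$ is separable and is contained in $\prod_\cU\hat A_i$, so we have $\lambda\colon\cC\to M_2(A_\cU)$.

Hereditary inclusions induce inclusions of maximal tensor products \cite[\S3.6]{BO}. We may therefore verify identities in $\cC\otimes_{\max}\bar\cE$ or $\cC\otimes_{\max}\bar\cC$ by computing with $\cC^+$, where Lemma~\ref{lem:q} applies.

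For a \cstar-algebra $B$ put $\cS(B)=c_0(\NN,B\otimes\KK)_\cU$. We write $\sigma$ for the left shift on $\cS(B)$, and $\ev_0$ for evaluation at $0$. Given sets $X_i\subseteq\NN$, an element of $N$ or $\cS(B)$ is \emph{supported on $(X_i)$} if it has a representative whose $i$th coordinate vanishes off $X_i$.

\begin{proposition}\label{prop:decode}
Let $B$ be nuclear and let $\Phi\colon\cC\to B_\cU$ be a $^*$-homomorphism. There is a $^*$-homomorphism $\Delta_\Phi\colon N_0\to\cS(B)$ such that:
\begin{enumerate}[(1)]
\item $\ev_0(\Delta_\Phi(a))=\Phi(\hat aP_0)\otimes e$ for a fixed rank one projection $e$;
\item $\Delta_\Phi\circ\sigma\sim\sigma\circ\Delta_\Phi$;
\item if $B=M_2(A)$ and $\lambda-\Phi$ is also a $^*$-homomorphism, then $\Delta_\Phi(a)$ is supported on $(X_i)$ whenever $a$ is.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq:comm}, $a\mapsto\hat aq$ is a $^*$-homomorphism $N_0\to\cC\otimes_{\max}\bar\cE$. Let $\Delta_\Phi$ be its composition with
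\[
\Phi\otimes\id\colon\cC\otimes_{\max}\bar\cE\to(B\otimes\bar\cE)_\cU.
\]
For a contraction $a$, the element $\Delta_\Phi(a)$ is the norm limit of
\[
\sum_g\mu^{*n}(g)\,\Phi(\hat ag)\otimes\bar g\ \in\ (B\otimes\bar\cP)_\cU .
\]
Represent each $\Phi(\hat ag)$ by contractions. Haagerup's inequality \cite{Haa} states that
\[
\Big\lVert\sum x_l\otimes\bar y_l\Big\rVert^2\le\Big\lVert\sum x_l\otimes\bar x_l\Big\rVert\,\Big\lVert\sum y_l\otimes\bar y_l\Big\rVert
\]
for the minimal norm. So in every coordinate, the image of the sum above in $B\otimes(\bar\cP/\bar\cI)$ has norm at most $\norm{m^n}^{1/2}$, where $\norm{m^n}$ is computed in $(\cP/\cI)\otimes(\bar\cP/\bar\cI)$. This tends to $0$ by Lemma~\ref{lem:q}. As $B$ is exact, it follows that $\Delta_\Phi(a)\in(B\otimes\bar\cI)_\cU$. Taking $\KK=\KK(\bar H)$, we view the latter as a subalgebra of $\cS(B)$.

Statement (1) follows from $q(1\otimes\bar P_0)=P_0\otimes\bar P_0$.

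For (2), let $(e_l)$ be an approximate unit of $N_0$, and put
\[
v_l=\hat e_lwq=\hat e_l^{1/2}\,wq\,\widehat{\sigma e_l}^{\,1/2}\in\cC\otimes_{\max}\bar\cE .
\]
By \eqref{eq:comm} and Lemma~\ref{lem:q},
\[
v_l^*(\hat aq)v_l\to\widehat{\sigma a}\,q,\qquad v_l(\widehat{\sigma a}\,q)v_l^*\to\hat aq(1-1\otimes\bar P_0).
\]
The image of $v_l$ under $\Phi\otimes\id$ is a multiple of $\Delta_\Phi(e_l^{1/2})$, so it lies in $(B\otimes\KK(\bar H))_\cU$. It is also a limit of finite sums of terms $b\otimes\bar s_\alpha\bar g$. It is therefore represented by $c_0$-sums of contractions in $B\otimes B(\bar H_j,\bar H_{j+1})$, for $j\in\NN$. Viewed as elements of $\cS(B)$, these implement (2).

For (3), we may assume that $a\ge0$. Then $0\le\Delta_\Phi(a)\le\Delta_\lambda(a)$. The $i$th coordinate of $\Delta_\lambda(a)$ is $(\lambda_i\otimes\id)(\hat a_iq)$. Its $j$th component is the image of $\hat a_iP_jq$, by Lemma~\ref{lem:q}, and this vanishes if $a_{i,j}=0$. The conclusion follows because the elements supported on $(X_i)$ form an ideal.
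\end{proof}

\section{Simplicity and $KK$-contractibility}\label{S.simple}

\subsection{Simplicity}
Let $\rho$ be a tracial state on a nuclear algebra $D\subseteq B(L)$. Then $\rho$ is amenable: there is a net of unit vectors $\xi\in\HS(L)$ with $\norm{c\xi-\xi c}_2\to0$ and $\langle c\xi,\xi\rangle\to\rho(c)$ for all $c\in D$ \cite[\S6.2 and \S6.3]{BO}.

The idea of the next proof is as follows. In a proper quotient of a model, we can produce a tower with a top but no bottom. Descending one level preserves the Hilbert--Schmidt norm of an invariant vector but shrinks its trace norm, and this cannot go on for ever.

\begin{proposition}\label{prop:faithful}
Let $A$ be regular and stably finite, and let $B\equiv A$ be nuclear. If $J$ is an ideal of $B$ such that $B/J$ has a tracial state, then $J=0$.
\end{proposition}

\begin{proof}
Suppose that $b\in J$ is positive and has norm one. Let $b_i\in A$ be positive $A$-coordinates of $b$ of norm one.

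\emph{The towers.} Fix $i$, and choose $n\ge1$ with $8^{-n}<d_\tau((b_i-\frac12)_+)$ for all $\tau\in T(A)$. There are positive contractions $h',h''\in A$ such that
\[
h'h''=h'',\qquad d_\tau(h')\le\tfrac12\,8^{-n},\qquad\tau(h'')\ge8^{-n-1},\qquad\tau\in T(A).
\]
Indeed, in $A\cong A\otimes\cZ$ take $h'=e'\otimes z'$ and $h''=e''\otimes z''$. Here $e'e''=e''$ and $\tau(e'')\ge\frac12$ for all $\tau$, while $z'z''=z''$, $d_\tau(z')\le\frac128^{-n}$ and $\tau(z'')\ge\frac148^{-n}$.

Setting $A_j=\overline{h'Ah'}$ for $j\le n$ defines a tower. By functional calculus choose positive contractions $h_0,\dots,h_n\in\mathrm C^*(h')$ with $h_jh_{j+1}=h_{j+1}$ and $h_nh''=h''$. As $i$ varies, $(h_0,\dots,h_n)$ and $(0,\dots,0,h'')$ define elements $h,y\in N$ with
\[
h\,\sigma(h)=\sigma(h),\qquad hy=y.
\]
Let $N_0$ be the $\sigma$-invariant algebra they generate.

By strict comparison $h_0\precsim(b_i-\frac12)_+$, so $\lambda(\hat hP_0)$ lies in the ideal of $M_2(\cM)$ generated by $b$. Every coordinate of $\lambda(\hat y)$ has trace at least $\frac18$ and rank at most $\frac12$, for all $\tau$. Its cut-down by $\frac18$ therefore has rank at least $\frac1{16}$. By strict comparison again, $\lambda(\hat y)$ is full in $M_2(\cM)$.

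\emph{An isometry.} Let $\rho$ be a tracial state on $M_2(B/J)\subseteq B(L)$. Using $\lambda$ and $B$-coordinates, the Hilbert space ultrapower $\mathcal H=\HS(L)_\cU$ becomes a $\cC$-bimodule. The element $\hat hP_0$ acts on it as zero.

Put $k=\hat h\otimes\overline{\hat h}$ and $V=qw^*k$. Since $\hat hs_\alpha^*\hat h=s_\alpha^*\hat h$, we have
\[
kV=V=qV,\qquad V\in\cC\otimes_{\max}\bar\cC,\qquad V^*V=k^2(q-P_0\otimes\bar P_0).
\]
On $\mathcal H$ this gives $V^*V=k^2q$, and hence $V^*V\,V=V$. Therefore
\begin{equation}\label{eq:iso}
\norm{V^2\zeta}=\norm{V\zeta},\qquad\zeta\in\mathcal H.
\end{equation}
By amenability there is a unit vector $\xi\in\mathcal H$ which commutes with $\cC$ and implements $\rho_\cU\circ\lambda$. The vector $\hat y\xi$ is nonzero, because $\lambda(\hat y)$ is full. It is fixed by each $\hat h^2g\otimes\overline{\hat h^2g}$, for $g\in\Gamma$, and so by $k^2q$. Thus $V$ has norm one on $\mathcal H$.

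\emph{The contradiction.} Choose $l$ with $\norm{m^l-q}\le\frac1{16}$, and put
\[
T=m^lw^*k=8^{-1/2}\sum_g\mu^{*l}(g)\sum_\alpha c_{g,\alpha}\otimes\bar c_{g,\alpha},\qquad c_{g,\alpha}=gs_\alpha^*\hat h\in\cC.
\]
Both $T$ and $V$ are contractions, and $\norm{T-V}\le\frac1{16}$. By \eqref{eq:iso},
\[
\norm{T^2\zeta}\ge\norm{T\zeta}-\tfrac3{16}\norm\zeta,\qquad\zeta\in\mathcal H.
\]
For each $g$ the column $(c_{g,\alpha})_\alpha$ is a contraction. Represent its image in $B$-coordinates by contractive columns. The formula for $T$ then defines operators $T_i$ on $\HS(L)$ which represent $T$, and which satisfy
\[
\norm{T_ix}_1\le8^{-1/2}\norm x_1
\]
for the trace norm. For most $i$ we also have
\[
\norm{T_i}>\tfrac12,\qquad\norm{T_i^2x}_2\ge\norm{T_ix}_2-\tfrac14\norm x_2\quad(x\in\HS(L)).
\]
Fix such an $i$. Whenever $\norm{T_ix}_2\ge\frac12\norm x_2$, the last inequality gives $\norm{T_i^2x}_2\ge\frac12\norm{T_ix}_2$. Starting from a nonzero finite rank $x$ with $\norm{T_ix}_2\ge\frac12\norm x_2$, we obtain
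\[
2^{-r}\norm x_2\le\norm{T_i^rx}_2\le\norm{T_i^rx}_1\le8^{-r/2}\norm x_1
\]
for every $r$. This is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmi:simple}]
Let $B\equiv A$ be nuclear. If $A$ is purely infinite, then $B$ is simple and purely infinite. If $A$ is unital and stably finite, then $B$ is unital and has stable rank one. Every nonzero quotient of $B$ is then unital, nuclear and stably finite, so it has a tracial state, and Proposition~\ref{prop:faithful} applies. If $A$ is monotracial, apply Proposition~\ref{prop:faithful} to the ideal $\{b\in B\mid\tau(b^*b)=0\}$, and then Lemma~\ref{lem:trace}.
\end{proof}

\subsection{The algebra $\cW$}
For separable $D$, let $F(D)$ be Kirchberg's central sequence algebra: the relative commutant of $D$ in an ultrapower over $\NN$, modulo the annihilator of $D$. Nawata proved that projections in $F(\cW)$ with the same nonzero trace are Murray--von Neumann equivalent (see \cite{Naw}). Recall also that $\cW\cong\cW\otimes\cQ$.

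\begin{lemma}\label{lem:W}
For every finite $F\subset\cW$ and $\e>0$ there is $\delta>0$ with the following property. If $r,r'\in\cQ$ are projections of trace at least $\frac12$ with $|\tau(r)-\tau(r')|<\delta$, then there is a contraction $v\in\cW\otimes\cQ$ such that
\[
\norm{v^*(c\otimes r)v-c\otimes r'}<\e,\qquad\norm{v(c\otimes r')v^*-c\otimes r}<\e,\qquad c\in F.
\]
\end{lemma}

\begin{proof}
Otherwise take counterexamples $r_l,r_l'$ for $\delta=1/l$. After conjugating each projection by a unitary of $\cQ$, we may assume that both sequences are central in $\cQ$. They define projections in $F(\cW\otimes\cQ)$ with the same nonzero trace. An equivalence between these contradicts the choice of $r_l$ and $r_l'$.
\end{proof}

\begin{proposition}\label{prop:null}
Let $B$ be nuclear, let $\Theta\colon\cW_\cU\to B_\cU$ be a $^*$-homomorphism, and let $C\subset\cW_\cU$ be separable. Then there is a $^*$-homomorphism $\zeta\colon C\to(B\otimes\KK)_\cU$ with $\Theta|_C\oplus\zeta\sim\zeta$.
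\end{proposition}

\begin{proof}
Identify $\cW$ with $A=\cW\otimes\cQ\otimes\cQ$ by an isomorphism approximately unitarily equivalent to $c\mapsto c\otimes1\otimes1$. Choose projections $1=e_0\ge e_1\ge\cdots$ in $\cQ$ with $\tau(e_j)=32^{-j}$. The algebras $A_j=\cW\otimes\cQ\otimes e_j\cQ e_j$, for $j\le n$, form a tower for every $n$.

For each $i$ choose $n=n_i$, and projections $r_0,\dots,r_n\in\cQ$ with $\tau(r_j)=1-j/2n$. Define $x,z\colon C\to N$ in the $i$th coordinate by
\[
x(c)=(c_i\otimes r_j\otimes e_j)_{j\le n},\qquad z(c)=(c_i\otimes r_n\otimes e_j)_{j\le n}.
\]
If the $n_i$ are large enough, then
\begin{equation}\label{eq:rec}
x\oplus32\cdot\sigma z\ \sim\ z\oplus32\cdot\sigma x
\end{equation}
as maps into $M_{33}(N)$. At a level $j<n$ this follows from Lemma~\ref{lem:W}, because $e_j$ is equivalent to $32$ copies of $e_{j+1}$. At level $n$ the two sides are equal. Choose a separable $\sigma$-invariant $N_0\subseteq N$ over which \eqref{eq:rec} holds.

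Apply Proposition~\ref{prop:decode} to $\Phi=(\Theta\otimes\id_{M_2})\circ\lambda$, absorbing $M_2$ into $\KK$. Put $x'=\Delta_\Phi x$ and $z'=\Delta_\Phi z$. These maps $C\to\cS(B)$ again satisfy \eqref{eq:rec}. Their evaluations at $0$ satisfy
\[
x'_0\sim\Theta|_C\sim2\cdot z'_0.
\]
Let $\Sigma\colon\cS(B)\to(B\otimes\KK)_\cU$ be induced by the map sending a sequence $(b_j)$ to the direct sum in which $b_j$ is repeated $32^j$ times. Then $\Sigma\sim\ev_0\oplus\,32\cdot\Sigma\sigma$ on separable subalgebras. Composing \eqref{eq:rec} for $x',z'$ with $\Sigma$ gives
\[
x_0'\oplus\eta\sim z'_0\oplus\eta,\qquad\text{where }\eta=32\cdot\Sigma\sigma x'\oplus32\cdot\Sigma\sigma z'.
\]
With $\zeta=z_0'\oplus\eta$ we obtain $x'_0\oplus\zeta\sim2\cdot z_0'\oplus\eta\sim x'_0\oplus\eta\sim\zeta$.
\end{proof}

\begin{theorem}\label{thm:W}
If $B\equiv\cW$ is separable and nuclear, then $B\cong\cW$.
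\end{theorem}

\begin{proof}
By Proposition~\ref{prop:faithful} and Lemma~\ref{lem:trace}, $B$ is simple and monotracial. It is also $\cZ$-stable. By Theorem~\ref{thm:class}, it remains to show that $KK(B,B)=0$.

Let $E$ be the Kirchberg algebra $B\otimes\cO_\infty\otimes\KK$, and let $\iota\colon E\to E_\cU$ be the diagonal embedding. Apply Proposition~\ref{prop:null} to the identification $\cW_\cU=B_\cU$ and to $C=B$. After tensoring with $\cO_\infty\otimes\KK$, we get $\zeta\colon E\to E_\cU$ with $\iota\oplus\zeta\sim\zeta$. As $E$ is separable, we may pass to a sequence of coordinates and assume that $\cU$ is a free ultrafilter on $\NN$.

The algebra $E_\cU$ is simple and purely infinite, and $E$ is nuclear. So $\zeta$ has the form $a\mapsto v^*av$ for a contraction $v\in E_\cU$ \cite{KP,KR}. Multiplicativity of $\zeta$ gives $av=v\zeta(a)$. Hence $vv^*$ defines a projection $e\in F(E)$, and $\zeta$ is equivalent to $a\mapsto ea$. The relation $\iota\oplus\zeta\sim\zeta$ now says that $1\oplus e$ and $e$ are equivalent over $F(E)$. Thus $[1]=0$ in $K_0(F(E))$.

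Since $F(E)$ is simple and purely infinite, it contains $\cO_2$ unitally, and so $E\cong E\otimes\cO_2$ (for both facts see \cite{Kir}). As $B$ is $KK$-equivalent to $E$, we are done.
\end{proof}

The same proposition controls $K_1$ for the other stably projectionless algebras. Bounded exponential length is not available here, because the determinant is unbounded.

\begin{corollary}\label{cor:K1}
If $A$ is of type (S) and $B\equiv A$ is nuclear, then $K_1(B)=0$.
\end{corollary}

\begin{proof}
Since $B$ has stable rank one, it suffices to consider a unitary $u\in1+B$. Let $u_i\in1+A$ be unitary $A$-coordinates of $u$. Each $u_i$ is joined to $1$ by a sequence of $l_i$ steps of norm less than $\frac12$.

Identify $A$ with $M_{2l_i+1}(A)$. By Theorem~\ref{thm:robert}, $\id_A$ is approximately unitarily equivalent to $\varphi_i+\psi_i$, where $\varphi_i$ maps into the upper left corner and induces the identity on $K_0$, and $\psi_i$ maps into the complementary corner and factors through $\cW$.

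We use a standard rotation argument on $\varphi_i(u_i)$. If $v_0,\dots,v_l=1$ are unitaries with steps less than $\frac12$, then
\[
\Big\lVert v_0\oplus\bigoplus_{j=1}^{l}(v_j^*\oplus v_j)-\bigoplus_{j=0}^{l-1}(v_j\oplus v_j^*)\oplus1\Big\rVert<\tfrac12 .
\]
So $v_0\oplus1_{2l}$ is joined to $1$ by a path of length at most $2\pi+1$. Hence the unitary $(\varphi_i(u_i))_i$ has trivial class in $K_1(\cM)$.

It follows that $[u]$ lies in the range of $K_1(\Theta)$ for some $\Theta\colon\cW_\cU\to\cM$. By Proposition~\ref{prop:null}, $[u]$ vanishes in $K_1((B\otimes\KK)_\cU)$. It therefore vanishes in $K_1(B)$.
\end{proof}

\section{Summands and the main result}\label{S.main}

Each coordinate system on $\cM$ determines a way of multiplying $K$-theory classes by elements of $\ZZ^\cU$. We compare the two through a notion which depends only on the \cstar-algebra $\cM$.

\begin{defin}
Let $C\subset\cM$ be separable. A \emph{summand} on $C$ is a $^*$-homomorphism $\varphi\colon C\to\cM$ such that $c\mapsto c-\varphi(c)$ is a $^*$-homomorphism with range orthogonal to that of $\varphi$. An \emph{operation} on $C$ is a map
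\[
f=K_d(\varphi_+)-K_d(\varphi_-)\colon K_d(C)\to K_d(\cM),
\]
where $\varphi_+$ and $\varphi_-$ are summands.
\end{defin}

Summands restrict to summands on subalgebras. Also, $K_d(\cM)$ is the direct limit of the groups $K_d(C)$. Given finitely many classes in $K_d(\cM)$, we fix lifts to a separable subalgebra. Any two choices agree, and any given relation holds, in $K_d(C)$ for all sufficiently large $C$. This gives meaning to $f(x)$ for $x\in K_d(\cM)$.

\subsection{Operations are linear}

\begin{proposition}\label{prop:linear}
Let $\cM=A_\cU$, where $A$ is of type (P), (F) or (S). Let $x\in K_d(\cM)$ and $k\in\ZZ^\cU$, and suppose that $kx\in K_d(\cM)$. Then, for all sufficiently large separable $C\subset\cM$, every operation $f$ on $C$ satisfies $f(kx)=kf(x)$.
\end{proposition}

\begin{proof}
We may assume that $k_i\ge1$ for all $i$. Expand $k_i=\sum_{j\le n_i}\epsilon_{i,j}32^j$ in base $32$, with nonzero leading digit. The algebras $A_0,\dots,A_{n_i}$ of Lemma~\ref{lem:K} form a tower, since $\sum_{j\ge1}2\cdot8^j32^{-j}<1$.

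By that lemma there are classes $\mathbf x,\mathbf y\in K_d(N)$ with components
\[
\mathbf x_{i,j}=x_i,\qquad\mathbf y_{i,j}=\lfloor k_i/32^j\rfloor x_i,\qquad j\le n_i.
\]
In type (F), this uses that both components have trace at most $32^{-j}|\tau(k_ix_i)|$ in absolute value.

For $0\le\epsilon<32$, let $\chi^\epsilon$ be the endomorphism of $N$ which restricts the $i$th coordinate to the levels $j$ with $\epsilon_{i,j}=\epsilon$. Let $\chi$ restrict it to the levels $j<n_i$. By injectivity in Lemma~\ref{lem:K},
\begin{equation}\label{eq:digits}
\sigma_*\mathbf x=\chi_*\mathbf x,\qquad\mathbf y=32\,\sigma_*\mathbf y+\sum_\epsilon\epsilon\,\chi^\epsilon_*\mathbf x.
\end{equation}
Choose a separable $N_0\subseteq N$, invariant under $\sigma$, $\chi$ and the $\chi^\epsilon$, such that $\mathbf x$ and $\mathbf y$ lift to classes in $K_d(N_0)$ satisfying \eqref{eq:digits}. Let $C$ contain the matrix entries of $\lambda(\cC)$. Evaluating these classes at level $0$ gives lifts of $x$ and $kx$ to $K_d(C)$.

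Let $\varphi$ be a summand on $C$, and apply Proposition~\ref{prop:decode} to $\Phi=(\varphi\otimes\id_{M_2})\circ\lambda$. By part (3), $\Delta_\Phi$ takes values supported on the levels $j\le n_i$, and it commutes with the restrictions $\chi$ and $\chi^\epsilon$. By part (2), it commutes with $\sigma$ on $K$-theory.

Let $(x'_{i,j})$ and $(y'_{i,j})$ represent the images of $\mathbf x$ and $\mathbf y$ in $(\bigoplus_jK_d(A))^\cU$. For most $i$ these vanish when $j>n_i$, and \eqref{eq:digits} gives
\[
x'_{i,j+1}=x'_{i,j}\quad(j<n_i),\qquad y'_{i,j}=32y'_{i,j+1}+\epsilon_{i,j}x'_{i,j}\quad(j\le n_i).
\]
Hence $y'_{i,0}=k_ix'_{i,0}$. By part (1), this says that $\varphi_*(kx)=k\varphi_*(x)$.
\end{proof}

\subsection{Operations are plentiful}

\begin{proposition}\label{prop:exist}
Let $\cM=D_\cU$, where $D$ is of type (P), (F) or (S). Let $C\subset\cM$ be separable and contain $D$.
\begin{enumerate}[(1)]
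\item If $z_0,\dots,z_r\in K_d(D)$ are linearly independent over $\ZZ$, there is an operation $f$ on $C$ such that $f(z_0)$ has infinite order and $f(z_1)=\dots=f(z_r)=0$.
\item In types (P) and (S), for any endomorphisms $f_i$ of $K_d(D)$ there is an operation $f$ on $C$ with $f(x)=(f_i(x))_i$ for all $x\in K_d(D)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first write $D$ as the closure of an increasing union of subalgebras $D_n$ with finitely generated $K$-theory. Call a homomorphism $g\colon K_d(D_n)\to K_d(D)$ \emph{realisable} if $g=K_d(\varphi_+)-K_d(\varphi_-)$, where the inclusion $D_n\to D$ is approximately unitarily equivalent to each of two orthogonal sums $\varphi_\pm+\psi_\pm$.

In type (P) we can take the $D_n$ to be unital subalgebras of type (P) \cite[\S8.4]{RorBook}. By the UCT, any $g$ is induced by some $\kappa\in KK(D_n,D)$. The Kirchberg--Phillips theorem provides embeddings $\varphi_+,\psi_+$ onto unital subalgebras of complementary corners, with classes $\kappa$ and $[\mathrm{incl}]-\kappa$. It also shows that their sum is approximately unitarily equivalent to the inclusion. So every $g$ is realisable, with $\varphi_-=0$.

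In type (S) let $D_n=F_n\otimes\cZ_0$, with $F_n\subseteq E$ finite-dimensional. Each simple summand of $D_n$ generates a hereditary subalgebra of $D$ of type (S). Split this into two orthogonal halves, and apply Theorem~\ref{thm:robert} to map the summand into each half. As before, every $g$ is realisable.

In type (F) let $D_n$ be finite-dimensional. Summands of the inclusion correspond to choices of subprojections of the minimal projections of $D_n$. Hence, for any $\ell\colon K_0(D_n)\to\ZZ$, the map $\ell(\cdot)c$ is realisable as soon as $c\in K_0(D)$ has sufficiently small positive trace.

Now choose $n_i\to\infty$ along $\cU$ so that $C\subseteq\prod_\cU D_{n_i}$. Suppose that $g_i\colon K_d(D_{n_i})\to K_d(D)$ are realisable. Conjugating the realising maps by suitable unitaries produces summands on $C$. We obtain an operation $f$ which is given in coordinates by the $g_i$.

For (2), let $g_i$ be the composition of $K_d(D_{n_i})\to K_d(D)$ with $f_i$. For (1), lift the $z_l$ to some $K_d(D_n)$. Their images in the finitely generated group $K_d(D_{n_i})$ are independent. So there is $\ell_i\colon K_d(D_{n_i})\to\ZZ$ which kills $z_1,\dots,z_r$ but not $z_0$. Take $g_i=\ell_i(\cdot)c_i$, where $c_i$ has infinite order, and has small positive trace in type (F).
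\end{proof}

\subsection{Recovering $K$-theory}

\begin{theorem}\label{thm:K}
Let $A\equiv B$ be both of type (P) or both of type (S). Suppose that $K_d(A)$ is a finitely generated module over a subring $R\subseteq\QQ$. Then $K_d(A)\cong K_d(B)$. In type (P) with $d=0$, the isomorphism can be chosen to preserve the class of the unit.
\end{theorem}

\begin{proof}
Write $G=K_d(A)=G_0\oplus Rx_1\oplus\dots\oplus Rx_r$, where $G_0$ is finite and the $x_l$ are independent. Put $G'=K_d(B)$, so that
\[
G^\cU=K_d(\cM)=(G')^\cU.
\]
The torsion subgroup of $K_d(\cM)$ is $G_0$. By \L o\'s's theorem, $G'$ is an $R$-module whose torsion subgroup is also $G_0$.

\emph{The rank of $G'$ is at most $r$.} Suppose that $z_0,\dots,z_r\in G'$ are independent. In $A$-coordinates there is a relation $\sum_lk_lz_l=0$ with $k_l\in\ZZ^\cU$ not all zero, say $k_0\ne0$. Apply Proposition~\ref{prop:linear} in $A$-coordinates. It gives a separable $C\supseteq B$ such that every operation on $C$ satisfies $\sum_lk_lf(z_l)=0$. Proposition~\ref{prop:exist}(1), applied to $B$, then gives an element $f(z_0)$ of infinite order with $k_0f(z_0)=0$. This is impossible in $G^\cU$.

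\emph{The coordinates of a basis form a basis.} Let $x_{l,i}\in G'$ be $B$-coordinates of $x_l$. Let $\Pi$ consist of $0$ and the primes which are not invertible in $R$. We claim that, for most $i$, every relation
\[
\sum_lk_lx_{l,i}\in pG'+G_0,\qquad k_l\in\ZZ,\ p\in\Pi,
\]
has all $k_l\in p\ZZ$.

Suppose not. Then in $B$-coordinates there is a relation
\[
\sum_lk_lx_l=py+t,
\]
where $k_l\in\ZZ^\cU$, $p=(p_i)\in\Pi^\cU$, $y\in K_d(\cM)$, $t\in G_0$ and, say, $k_{1,i}\notin p_i\ZZ$ for most $i$. We have $G'\ne p_iG'+G_0$, since the corresponding statement holds for $G$. Choose $z_i\in G'\setminus(p_iG'+G_0)$, and let $z=(z_i)\in K_d(\cM)$.

Apply Proposition~\ref{prop:linear} in $B$-coordinates. It gives a separable $C\supseteq A$ such that every operation on $C$ satisfies
\[
\sum_lk_lf(x_l)=pf(y)+f(t).
\]
Proposition~\ref{prop:exist}(2), applied to $A$, gives such an operation with $f(x_1)=z$ which kills $G_0$ and $x_2,\dots,x_r$. So $k_{1,i}z_i\in p_iG'$ for most $i$. If $p_i$ is prime this forces $z_i\in p_iG'$, and if $p_i=0$ it forces $z_i\in G_0$. Either way we contradict the choice of $z_i$, and the claim is proved.

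For most $i$, the elements $x_{l,i}$ are thus independent, and their $R$-span is pure in $G'/G_0$. As $G'$ has rank at most $r$, this span is all of $G'/G_0$. So the $R$-linear map $G\to G'$ which fixes $G_0$ and sends $x_l$ to $x_{l,i}$ is an isomorphism.

Finally, in type (P) with $d=0$, the class $[1_\cM]$ is the sum of a fixed element of $G_0$ and a fixed $R$-linear combination of the $x_l$. Hence this isomorphism sends $[1_A]$ to $[1_B]$ for most $i$.
\end{proof}

We can now prove the main result.

\begin{proof}[Proof of Theorem~\ref{thmi:main}]
Part (1) is Theorem~\ref{thm:W}. In part (2), $B$ is simple by Theorem~\ref{thmi:simple}, and it is $\cZ$-stable. In cases (a) and (b) it is monotracial, by Proposition~\ref{prop:faithful} and Lemma~\ref{lem:trace}. By Theorem~\ref{thm:class} it suffices to compare invariants.

(a) By Corollary~\ref{cor:K1}, $K_1(B)=0$. The group $K_0(B)$ embeds in $K_0(\cM)=K_0(A)^\cU$. So it is torsion-free, and the trace vanishes on it. It is nonzero, because $K_0(\cM)$ embeds in $K_0(B)^\cU$ by stable rank one. A nonzero countable torsion-free abelian group is either cyclic or isomorphic to a dense subgroup of $\mathbb R$. Hence $B$ has the invariant of an algebra of type (S), and so is of type (S). Now $K_0(A)$ is a subring of $\QQ$, and Theorem~\ref{thm:K} gives $K_0(B)\cong K_0(A)$.

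(b) Every unitary in $A$ is joined to $1$ by a path of uniformly bounded length. This is clear for UHF algebras, and is due to Lin \cite{Lin} for $\cZ$. As $\cM$ has stable rank one, $K_1(\cM)=0$, and so $K_1(B)=0$.

If $A=\cZ$, every projection in $M_r(A)$ is equivalent to a scalar one. Thus $K_0(\cM)=\ZZ[1]$, and hence $K_0(B)=\ZZ[1]$.

Let $A$ be UHF. Then $K_0(B)$ is torsion-free. By \L o\'s's theorem, the same integers divide the class of the unit in $K_0(B)$ and in $K_0(A)$. In particular $\tau(K_0(B))$ is dense in $\mathbb R$. By the Effros--Handelman--Shen theorem and Theorem~\ref{thm:class}, $B$ is of type (F). It remains to show that $K_0(B)$ has rank one.

Suppose that $z_0,z_1\in K_0(B)$ are independent. Since $K_0(A)$ is locally cyclic, in $A$-coordinates we can write $z_0=k_0x$ and $z_1=k_1x$, with $k_0,k_1\in\ZZ^\cU$ nonzero. The class $x$ has bounded trace, so it lies in $K_0(\cM)$. By Proposition~\ref{prop:linear}, every operation on a sufficiently large $C$ satisfies $f(z_l)=k_lf(x)$. If $f(z_1)=0$, then $f(x)=0$, and so $f(z_0)=0$. This contradicts Proposition~\ref{prop:exist}(1) for $B$.

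(c) The algebra $B$ is unital and purely infinite, so it is of type (P). Apply Theorem~\ref{thm:K} for $d=0$ and $d=1$.
\end{proof}

\begin{corollary}\label{cor:ultra}
There are unital UCT Kirchberg algebras $A$ and $B$ such that, for every free ultrafilter $\omega$ on $\NN$, the ultrapowers $A_\omega$ and $B_\omega$ have isomorphic invariants $(K_0,[1],K_1)$ but are not isomorphic.
\end{corollary}

\begin{proof}
Let $A=\cO_\infty\otimes\cQ$. Let $B$ have $K_0(B)=\QQ^2$, $[1_B]\ne0$ and $K_1(B)=0$. By Lemma~\ref{lem:K}, both ultrapowers have trivial $K_1$. Their $K_0$-groups are rational vector spaces of dimension $2^{\aleph_0}$ in which the class of the unit is nonzero. An isomorphism of the ultrapowers would give $A\equiv B$, and then $A\cong B$ by Theorem~\ref{thmi:main}, which is false.
\end{proof}

\end{document}
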